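\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bma}{\mathbf{m}^{\mathbf{a}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lcm}{\operatorname{lcm}}
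\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Morse resolutions of powers beyond the square-free case]
{Morse resolutions of powers of monomial ideals of projective
dimension one: beyond the square-free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 05E40; Secondary 13A30, 05E45}
\keywords{powers of monomial ideals, projective dimension one, discrete
Morse theory, linear type}

\begin{abstract}
Let $I$ be a monomial ideal of projective dimension one, not
necessarily square-free. We show that if $I$ satisfies the
Artin--Nagata condition $G_{r+1}$, then an acyclic matching reduces the
Taylor complex of $I^r$ to a minimal free resolution. This applies to
all powers when $I$ is of linear type, and it extends to products of
ideals. The hypothesis is optimal for every $r\ge 2$: under $G_r$ such a
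matching can fail to exist, over every field.
\end{abstract}

\maketitle

\section{Introduction}

Knowing the minimal free resolution of an ideal $I$ says surprisingly
little about the resolutions of its powers. When $I$ is a monomial
ideal, each $I^r$ is resolved by its Taylor complex~\cite{T}, a simplex
which is usually far too large. E.~Batzies and V.~Welker~\cite{BW}
showed that a homogeneous acyclic matching on the faces of this simplex
yields a smaller CW complex which still supports a resolution. If some
matching yields a minimal resolution, we say that the ideal has a
{\bf minimal Morse resolution}. This is a strong property: by
M.~Velasco~\cite{Ve}, a minimal resolution need not be supported on any
CW complex.

The first case to consider is that of projective dimension one, where
the resolution of $I$ is supported on a tree; see S.~Faridi and
B.~Hersey~\cite{FH}. S.~Cooper, S.~El~Khoury, S.~Faridi, S.~Mayes-Tang,
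S.~Morey, L.~\c{S}ega and S.~Spiroff~\cite{Morse} proved that if such an
ideal is \emph{square-free}, then all of its powers have minimal Morse
resolutions. In~\cite{Cubes} they described the same resolutions by
means of cubical complexes and Koszul complexes. The later results on
Morse resolutions of second powers in~\cite{Div}, and those of D.~Lu,
J.~Shan and Y.~Wang~\cite{LSW} on linear quotients of powers, also
concern square-free ideals.

In this paper we ask what can replace square-freeness in the theorem
of~\cite{Morse}. The answer is given by the conditions $G_s$ of M.~Artin
and M.~Nagata~\cite{AN}. For a set $W$ of variables, let $\mu_W(I)$ be
the number of minimal generators of the ideal obtained from $I$ by
setting all variables outside $W$ equal to $1$. The monomial ideal $I$
{\bf satisfies $G_s$} if
$$\mu_W(I)\le |W| \quad\text{whenever}\quad 0<|W|<s.$$
Every monomial ideal satisfies $G_2$, and a square-free monomial ideal
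of projective dimension one satisfies $G_s$ for all $s$
(Lemma~\ref{l:sqfree}). We prove the following.

\begin{theorem}[Theorems~\ref{t:main} and~\ref{t:optimal}]\label{t:intro}
Let $r$ be a positive integer.
\begin{enumerate}
\item If a monomial ideal $I$ of projective dimension one satisfies
$G_{r+1}$, then $I^r$ has a minimal Morse resolution.
\item If $r\ge 2$, there is a monomial ideal $I$ of projective dimension
one satisfying $G_r$ such that no power $I^s$ with $s\ge r$ has a
minimal Morse resolution, over any field. If $r\ge 3$, all exponents in
the generators of $I$ can be taken to be at most $2$.
\end{enumerate}
\end{theorem}

Thus the theorem of~\cite{Morse} holds for all monomial ideals of
projective dimension one that are of linear type, while it fails in
general as soon as the exponent $2$ is allowed. We prove part~(1) for
products of powers of several ideals. We also show that, with no
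hypothesis on $I$, every monomial ideal occurs as a restriction of the
square of an ideal $I$ of projective dimension one, up to a monomial
factor (Proposition~\ref{p:universal}). So these squares need not have
minimal cellular resolutions of any kind.

It is known that bounds on local numbers of generators control the
symmetric powers of an ideal of projective dimension one and the Koszul
complexes that resolve them; see L.~Avramov~\cite{Av},
C.~Huneke~\cite{Hu} and A.~Tchernev~\cite{Tc}. We therefore claim no
novelty for the Betti numbers in part~(1). The new point is the
matching, and the one in~\cite{Morse} does not work in this generality
(Example~\ref{e:cube}). As for part~(2), the obstruction is that Betti
numbers depend on the characteristic. Powers of other monomial ideals
with this behavior were found by D.~Bolognini, A.~Macchia,
F.~Strazzanti and V.~Welker~\cite{BMSW}.

Section~\ref{s:setup} collects the background. In
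Section~\ref{s:matchings} we construct matchings on the subsets of a
cube, and in Section~\ref{s:powers} we arrange the generators of a power
as a set of lattice points. These are combined in Section~\ref{s:main}
to prove part~(1). Section~\ref{s:arrays} builds the simplicial
complexes that are used in Section~\ref{s:optimal} to prove part~(2).

\section{Setup}\label{s:setup}

Throughout, $S=\kk[x_1,\dots,x_n]$ is a polynomial ring over a field,
$\deg m\in\ZZ^n$ is the exponent vector of a monomial $m$, and $[a,b]$
is an interval of integers. The empty graph is regarded as connected.

\subsection{Morse resolutions}

Let $Y$ be a family of subsets of a finite set. Its members are called
{\bf cells}, and an $i$-cell has $i+1$ elements. Let $G_Y$ be the
directed graph on $Y$ with an edge $\sigma\to\sigma'$ whenever $\sigma'$
is obtained from $\sigma$ by deleting one element. A matching $A$ in
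$G_Y$ is {\bf acyclic} if the graph $G_Y^A$ obtained by reversing the
edges of $A$ has no directed cycle. The unmatched cells are
{\bf critical}. If the cells carry labels, then $A$ is
{\bf homogeneous} when matched cells have equal labels. The {\bf Taylor
complex} of a monomial ideal $J$ is the simplex on its minimal monomial
generators, with each face labeled by its least common multiple.

\begin{theorem}[{\cite[Proposition~1.2, Theorem~1.3]{BW}}]\label{t:BW}
A homogeneous acyclic matching on the Taylor complex of $J$ determines a
CW complex that supports a multigraded free resolution of $J$. Its
$i$-cells correspond bijectively, with their labels, to the critical
$i$-cells.
\end{theorem}

For a monomial $m$, let $K^m(J)$ be the simplicial complex of all sets
$F$ of variables such that $m/\prod_{x\in F}x$ is a monomial in $J$. By
\cite[Theorem~1.34]{MS},
\begin{equation}\label{e:betti}
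\beta_{i,m}(J)=\dim_\kk \rH_{i-1}(K^m(J);\kk).
\end{equation}

\begin{definition}
A simplicial complex $K$ is {\bf obstructed} if there are integers
$i_2$ and $i_3$ such that, for every field $\kk$ and each $p\in\{2,3\}$,
$$\rH_{i_p}(K;\kk)\ne0\iff \operatorname{char}\kk=p.$$
\end{definition}

\begin{lemma}\label{l:obstructed}
If some $K^m(J)$ is obstructed, then $J$ has no minimal Morse
resolution, over any field.
\end{lemma}

\begin{proof}
Suppose that a matching gives a minimal resolution over $\kk$, and pick
$p\in\{2,3\}$ different from $\operatorname{char}\kk$. By
\eqref{e:betti} there is no critical $(i_p+1)$-cell with label $m$. The
same matching gives a resolution over $\mathbb F_p$, so
$\beta_{i_p+1,m}(J)=0$ over $\mathbb F_p$. This contradicts
\eqref{e:betti}.
\end{proof}

\subsection{Trees and local numbers of generators}

Let $T$ be a tree whose vertices $v$ are labeled by monomials $m_v$, and
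let $I$ be the ideal they generate. Label each edge $e$ by the least
common multiple $m_e$ of the labels of its ends. We call $T$
{\bf admissible} if, for every monomial $m$, the vertices whose labels
divide $m$ span a connected subgraph. Since an intersection of subtrees
is connected, this may be checked one variable at a time, and subtrees
of admissible trees are admissible.

Admissibility says that the homogenized chain complex $0\to F_1\to F_0$
of $T$ is a free resolution of $I$. Conversely, the minimal generators
of any monomial ideal of projective dimension at most one label an
admissible tree \cite[Theorem~27]{FH}. We call such a tree
{\bf minimal}; its resolution is minimal.

Let $\fp_W$ be the prime generated by a set $W$ of variables, with
residue field $\kappa_W$. Then $\mu_W(I)=\dim I\otimes\kappa_W$. As
$\operatorname{rank}F_0=\operatorname{rank}F_1+1$, any admissible tree
for $I$ gives
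\begin{equation}\label{e:kernel}
\mu_W(I)-1=\dim\ker(F_1\otimes\kappa_W\to F_0\otimes\kappa_W).
\end{equation}

The next fact is the bound on the number of generators noted
in~\cite[Section~2]{Morse}, applied to localizations.

\begin{lemma}\label{l:sqfree}
A square-free monomial ideal $I$ of projective dimension one satisfies
$G_s$ for all $s$.
\end{lemma}

\begin{proof}
Set the variables outside $W\neq\varnothing$ equal to $1$, take a
minimal tree for the resulting ideal, and root it at a generator $g$.
Along each edge directed away from the root, some exponent drops from
$1$ to $0$. By admissibility a variable can drop along at most one edge,
and only if it divides $g$. If $\mu_W(I)>1$, then fewer than $|W|$
variables divide $g$, so $\mu_W(I)-1<|W|$.
\end{proof}

\begin{example}\label{e:running}
In $\kk[x,y,u,v]$, let $I$ be generated by
$$m_1=yu^2v^2,\qquad m_2=xu^2v^2,\qquad m_3=x^2y^2u,\qquad m_4=x^2y^2v.$$
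The path through $m_1,m_2,m_3,m_4$ is a minimal tree, and
$\mu_W(I)=|W|$ for every nonempty $W$. So $I$ has projective dimension
one and satisfies $G_s$ for all $s$.
\end{example}

\section{Acyclic matchings on cubes}\label{s:matchings}

We use three standard ways of producing acyclic matchings.

\begin{lemma}\label{l:tools}
Let $Y,Y_1,Y_2$ be families of subsets of finite sets.
\begin{enumerate}
\item If $Y$ is closed under adding and deleting an element $u$, then
pairing $\sigma\ssm\{u\}$ with $\sigma\cup\{u\}$ is an acyclic matching
without critical cells. We call this {\bf toggling} $u$.
\item {\rm(Cluster Lemma)} Given an order-preserving map from $Y$ to a
poset, a union of acyclic matchings on its fibers is acyclic.
\item Let $A_1,A_2$ be acyclic matchings on $Y_1,Y_2$, whose ground sets
are disjoint. Match $\sigma_1\cup\sigma_2$, with $\sigma_i\in Y_i$, by
$A_1$ if $\sigma_1$ is not critical, and by $A_2$ otherwise. This
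matching is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[Lemmas~4.1 and~4.2]{J}. In (3), the steps of a
directed cycle that change $\sigma_1$ form a closed walk in
$G_{Y_1}^{A_1}$, so there are none. The cycle then lies in a copy of
$G_{Y_2}^{A_2}$ or of $G_{Y_2}$, which is impossible.
\end{proof}

Let $E$ be a finite set. We write $z_e$ for the coordinates of $\ZZ^E$
and $\one_e$ for the unit vectors. Two points are adjacent if they
differ by some $\one_e$, and they then form an {\bf $e$-edge}. A
{\bf box} is a product of intervals. For $v\in\ZZ^E$ and $D\subseteq E$,
the box
$$Q(v,D)=\Big\{v+\sum_{e\in D'}\one_e \;\Big|\; D'\subseteq D\Big\}$$
is a {\bf cube} of dimension $|D|$ with set of directions $D$. For
$P\subseteq\ZZ^E$ we set
$$P^D=\{v\mid Q(v,D)\subseteq P\}.$$

\begin{definition}\label{d:good}
A {\bf labeling} is an affine map $\Lambda\colon\ZZ^E\to\ZZ^N$, with $N$
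a finite set, whose coordinates include $z_e$ and $-z_e$ for all
$e\in E$, up to additive constants. The label $\Lambda(\sigma)$ of a
nonempty finite set $\sigma$ is the coordinatewise maximum of $\Lambda$
on $\sigma$. A finite set $P\subseteq \ZZ^E$ is
{\bf $\Lambda$-connected} if
$$P_{\le b}=\{v\in P\mid\Lambda(v)\le b\}$$
is connected for every $b\in\ZZ^N$. It is {\bf good} if $P^D$ is
$\Lambda$-connected for every $D\subseteq E$.
\end{definition}

The label $\Lambda(\sigma)$ determines the {\bf bounding box} of
$\sigma$, which is the smallest box containing it. Translates of a
$\Lambda$-connected set, and its intersections with boxes, are
$\Lambda$-connected. Since $(P\cap B)^D=P^D\cap B^D$, the intersection of
a good set $P$ with a box $B$ is good.

The following lemma is modeled on the closure properties of lopsided
sets~\cite{BCDK}.

\begin{lemma}\label{l:carrier}
Let $C$ be a good subset of a cube, and let $C'$ be the set of ends of
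the $e$-edges contained in $C$. Then $C'$ is good.
\end{lemma}

\begin{proof}
If $e\in D$, then $(C')^D=C^D$. If $e\notin D$, then
$$(C')^D=C^{D\cup\{e\}}\ \cup\ (C^{D\cup\{e\}}+\one_e)\ \subseteq\ C^D.$$
The two halves are $\Lambda$-connected, and $z_e$ takes different
constant values on them. If $((C')^D)_{\le b}$ meets both halves, then
the connected set $(C^D)_{\le b}$ contains an $e$-edge. This edge lies
in $((C')^D)_{\le b}$ and joins the two halves.
\end{proof}

Next we split a $\Lambda$-connected cube. The splitting is a form of the
decomposition theorem of K.~Fischer, W.~Morris and J.~Shapiro~\cite{FMS}
for mixed dominating matrices. We derive it from Kotzig's
theorem~\cite{Ko}: \emph{if a connected graph has a unique perfect
matching, then some edge of that matching is a bridge.}

\begin{lemma}[{\bf Splitting a cube}]\label{l:split}
Let $Q=\{0,1\}^D$ be $\Lambda$-connected, with $D\ne\varnothing$. There
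are partitions $D=D_1\sqcup D_2\sqcup\{e\}$ and $N=N_1\sqcup N_2$ such
that, with $Q_i=\{0,1\}^{D_i}$,
\begin{equation}\label{e:split}
\Lambda(x,y,\epsilon)=\big(\Lambda_1(x)+\epsilon\alpha,\
\Lambda_2(y)+(1-\epsilon)\beta\big)
\quad\text{on } Q_1\times Q_2\times\{0,1\}.
\end{equation}
Here $\alpha,\beta\ge0$, each $\Lambda_i\colon\ZZ^{D_i}\to\ZZ^{N_i}$ is a
labeling, and $Q_i$ is $\Lambda_i$-connected.
\end{lemma}

\begin{proof}
Let $N_e^+$ and $N_e^-$ be the sets of coordinates of $\Lambda$ in which
$z_e$ has a positive and a negative coefficient, respectively. Call a
pair of subsets $(D',N')$ \emph{mixed} if $0<|N'|\le|D'|$ and $N'$ meets
both $N_e^+$ and $N_e^-$ for each $e\in D'$. We first show that there is
no mixed pair.

Otherwise, take one with $|D'|+|N'|$ least. For each $e\in D'$, join an
element of $N'\cap N_e^+$ to an element of $N'\cap N_e^-$. The resulting
loopless multigraph on $N'$ contains a cycle, and a cycle gives a mixed
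pair. By minimality the whole multigraph is a cycle, whatever choices
were made. Moving one end of one edge would change the vertex degrees,
so each set $N'\cap N_e^{\pm}$ has exactly one element.

Fix a face of $Q$ with directions $D'$. After replacing some $z_e$ by
$1-z_e$, we may write $D'=\{e_i\mid i\in\ZZ/l\}$ with $l\ge2$, so that
on this face the coordinates in $N'$ are, up to constants,
$$a_iz_{e_{i+1}}-b_iz_{e_i}\qquad\text{with } a_i,b_i>0.$$
Let $v$ and $w$ be the vertices of the face where all $z_{e_i}$ are $0$
and all are $1$. Any other vertex of the face has $z_{e_i}=0$ and
$z_{e_{i+1}}=1$ for some $i$, and $a_i>\max(0,a_i-b_i)$. Hence
$Q_{\le\Lambda(\{v,w\})}=\{v,w\}$. This set is disconnected, a
contradiction.

Now form a graph with vertices $e^+,e^-$ for $e\in D$. Join $e^+$ to
$e^-$, and for $e\ne f$ join $e^\delta$ to $f^{\delta'}$ when
$N_e^\delta\cap N_f^{\delta'}\ne\varnothing$. The edges $e^+e^-$ form a
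perfect matching. A second perfect matching would give an alternating
cycle, and choosing a common coordinate for each edge of the cycle not
of the form $e^+e^-$ would give a mixed pair. By Kotzig's theorem,
applied to a component, some edge $e^+e^-$ is a bridge.

Delete this bridge and consider the component of $e^+$. Let $D_1$
consist of the $f\ne e$ with $f^+,f^-$ in this component, and let $N_1$
be the union of the sets $N_f^\delta$ over all its vertices $f^\delta$.
Let $D_2$ and $N_2$ be what remains. The coordinates in $N_1$ involve
only the $z_f$ with $f\in D_1$, and $z_e$ with a nonnegative
coefficient. Those in $N_2$ involve only the $z_f$ with $f\in D_2$, and
$z_e$ with a nonpositive coefficient. This is \eqref{e:split}. The last
assertion follows by viewing $Q_i$ as a face of $Q$.
\end{proof}

\begin{proposition}[{\bf The matching on a cube}]\label{p:cube}
Let $Q$ be a $\Lambda$-connected cube, and let $\cS(Q)$ be the family of
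subsets of $Q$ with bounding box $Q$. Then $\cS(Q)$ has a homogeneous
acyclic matching with exactly one critical cell $\sigma_Q$. Moreover
$|\sigma_Q|=\dim Q+1$ and $\Lambda(\sigma_Q)=\Lambda(Q)$.
\end{proposition}

\begin{proof}
We use induction on $\dim Q$, the case of a point being trivial.
Identify $Q$ with $\{0,1\}^D$ and split it as in Lemma~\ref{l:split}.
For $\sigma\in\cS(Q)$, the sets
$$\sigma_1=\{x\mid (x,y,1)\in\sigma\text{ for some }y\},\qquad
\sigma_2=\{y\mid (x,y,0)\in\sigma\text{ for some }x\}$$
are nonempty. By the Cluster Lemma we may restrict to the cells with
given values $l_1=\Lambda_1(\sigma_1)$ and $l_2=\Lambda_2(\sigma_2)$.
Fix $x_0\in Q_1$ and $y_0\in Q_2$ with $\Lambda_1(x_0)\le l_1$ and
$\Lambda_2(y_0)\le l_2$. Call a point \emph{stray} if it is $(x,y,1)$
with $y\ne y_0$, or $(x,y,0)$ with $x\ne x_0$. By the Cluster Lemma
again, we may also fix the set of stray points of $\sigma$.

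Suppose that this set is nonempty, and fix a point in it. By symmetry
we may assume that the point is $(x,y,1)$. Set $u=(x,y_0,1)$. Adding or
deleting $u$ changes neither $\sigma_1$, nor $\sigma_2$, nor the stray
points. Also
$$\Lambda(u)=(\Lambda_1(x)+\alpha,\Lambda_2(y_0))\le
(l_1+\alpha,l_2+\beta)\le\Lambda(\sigma\ssm\{u\}).$$
So toggling $u$ preserves labels, hence bounding boxes, and matches all
of these cells.

The cells without stray points have the form
\begin{equation}\label{e:diamond}
(\sigma_1\times\{y_0\}\times\{1\})\ \cup\
(\{x_0\}\times\sigma_2\times\{0\}).
\end{equation}
Such a set has label $(l_1+\alpha,l_2+\beta)$. It therefore lies in
$\cS(Q)$ exactly when $\sigma_1\in\cS(Q_1)$ and $\sigma_2\in\cS(Q_2)$.
Restrict the matchings on $\cS(Q_1)$ and $\cS(Q_2)$ to the labels $l_1$
and $l_2$, and apply Lemma~\ref{l:tools}(3).

Over all pairs $(l_1,l_2)$, the only critical cell is
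\eqref{e:diamond} with $\sigma_i=\sigma_{Q_i}$. It has
$(\dim Q_1+1)+(\dim Q_2+1)=\dim Q+1$ elements, and its label is
$(\Lambda_1(Q_1)+\alpha,\Lambda_2(Q_2)+\beta)=\Lambda(Q)$.
\end{proof}

\section{Powers and products of ideals of projective dimension one}
\label{s:powers}

Let $J=\prod_jI_j^{r_j}$ be a finite product, where $r_j\ge0$ and $I_j$
is generated by the labels of an admissible tree $T_j$. We assume
throughout this section that
\begin{equation}\label{e:star}
\sum_j\min\{r_j,\ \mu_W(I_j)-1\}<|W|
\quad\text{for every nonempty set $W$ of variables.}
\end{equation}
For a single power $I^r$, this says precisely that $I$ satisfies
$G_{r+1}$.

Let $V$ and $E$ be the vertex and edge sets of the disjoint union of the
$T_j$. Orient each edge $e$ from a tail $e'$ to a head $e''$. Let $\cN$
be the set of $\ba\in\ZZ_{\ge0}^V$ whose entries on $T_j$ have sum $r_j$
for every $j$. The monomials $\bma=\prod_vm_v^{a_v}$ with $\ba\in\cN$
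generate $J$.

Consider the Koszul complex over $S[U_v\mid v\in V]$ on the elements
$$\frac{m_e}{m_{e''}}U_{e''}-\frac{m_e}{m_{e'}}U_{e'}\qquad(e\in E),$$
and let $\KK$ be its strand of degree $r_j$ in the variables of $T_j$,
for all $j$. A basis of the free $S$-module $\KK_i$ is indexed by the
pairs $(D,\bc)$, where $D\subseteq E$ has $i$ elements and
$\bc\in\ZZ_{\ge0}^V$ has sum $r_j-|D\cap T_j|$ on each $T_j$. The next
result is proved by the standard argument for symmetric powers; compare
\cite{Av,Hu,Tc}, and \cite{Cubes} in the square-free case.

\begin{proposition}\label{p:koszul}
The complex $\KK$ is a free resolution of $J$, by way of
$U_v\mapsto m_v$. It is minimal if the trees $T_j$ are minimal.
\end{proposition}

\begin{proof}
After localizing at $\fp_W$, the presentation of $I_j$ given by $T_j$ is
the direct sum of a minimal presentation and an isomorphism. Thus
$\KK_{\fp_W}$ is quasi-isomorphic to the corresponding strand built from
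the minimal presentations, whose length is the left side of
\eqref{e:star}. For $W=\varnothing$ this strand is the field of
fractions of $S$.

Suppose that the augmented complex $\KK\to S$ has homology at some
$\KK_i$. The sum of these homology modules is multigraded, so a minimal
prime of its support has the form $\fp_W$, and $W\ne\varnothing$. By
\eqref{e:star} we obtain a complex of free $S_{\fp_W}$-modules, of
length at most $|W|=\operatorname{depth}S_{\fp_W}$, whose homology in
positive degrees is nonzero and of finite length. The acyclicity lemma
of Peskine and Szpiro~\cite{PS} says that no such complex exists.
Finally, for minimal trees none of the monomials $m_e/m_{e'}$ and
$m_e/m_{e''}$ is $1$.
\end{proof}

For an edge $e$ of $T_j$, let $z_e(\ba)$ be the sum of the entries of
$\ba$ on the component of $T_j\ssm e$ containing $e''$. The map
$z=(z_e)_{e\in E}$ is an affine bijection onto $\ZZ^E$ from the set of
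all integer vectors with sums $r_j$. Adding $\one_e$ corresponds to
moving one unit from $e'$ to $e''$. Set
\begin{equation}\label{e:P}
P=z(\cN)\qquad\text{and}\qquad
\Lambda(z(\ba))=(\deg\bma,\ z(\ba),\ -z(\ba)).
\end{equation}
Then $\Lambda$ is a labeling whose linear part does not depend on the
$r_j$.

\begin{proposition}[{\bf The generators form a good set}]\label{p:good}
The set $P$ is good, and the number of $i$-dimensional cubes contained
in $P$ is the rank of $\KK_i$.
\end{proposition}

\begin{proof}
Fix $b\in\ZZ^n$ and let $R=\{z(\ba)\mid\ba\in\cN,\ \deg\bma\le b\}$. In
degree $b$, the map $\KK_1\to\KK_0$ is the boundary map of the graph on
$R$. Its cokernel $J_b$ has dimension at most one, so $R$ is connected.

Next consider a \emph{slice} of $R$, obtained by fixing some of the
coordinates $z_e$. This amounts to deleting those edges and prescribing
the sum of $\ba$ on each of the resulting subtrees. We may assume that
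these sums are nonnegative. If $T_j$ breaks into subtrees with ideals
$I_{jl}$ and sums $r_{jl}$, then $\sum_lr_{jl}=r_j$, and
\eqref{e:kernel} gives
$$\sum_l(\mu_W(I_{jl})-1)\le\mu_W(I_j)-1.$$
So \eqref{e:star} holds for the subtrees, and the first paragraph shows
that every slice of $R$ is connected.

This property passes to the intersection with a half-space $z_e\le c$ or
$z_e\ge c$. Indeed, any excursion of a path outside the half-space
begins and ends at points with $z_e=c$, and it can be replaced by a path
in the corresponding smaller slice. Hence the intersection of $R$ with
any box is connected. In other words, $P$ is $\Lambda$-connected.

Finally, $Q(z(\ba),D)\subseteq P$ if and only if
$\bc=\ba-\sum_{e\in D}\one_{e'}$ is nonnegative. So the cubes in $P$
correspond to the basis elements $(D,\bc)$ of $\KK$. Moreover, $P^D$ is
either empty or a translate of the set \eqref{e:P} formed with the
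exponents $r_j-|D\cap T_j|$. These also satisfy \eqref{e:star}, so $P^D$
is $\Lambda$-connected.
\end{proof}

\section{$I^r$ has a minimal Morse resolution under $G_{r+1}$}
\label{s:main}

We now prove Theorem~\ref{t:intro}(1), in its form for products.

\begin{theorem}[{\bf Main Theorem}]\label{t:main}
Let $J=\prod_jI_j^{r_j}$, where the $I_j$ are monomial ideals of
projective dimension one and \eqref{e:star} holds; for instance, let
$J=I^r$ where $I$ satisfies $G_{r+1}$. Define $P$ by \eqref{e:P}, using
minimal trees. Then:
\begin{enumerate}
\item the Taylor complex of $J$ has a homogeneous acyclic matching,
independent of $\kk$, whose critical $i$-cells correspond bijectively to
the $i$-dimensional cubes in $P$, for $i\ge0$;
\item the resulting CW complex supports a minimal free resolution of
$J$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:koszul}, the monomials $\bma$ with $\ba\in\cN$ are
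distinct and are the minimal generators of $J$. So the Taylor complex is
the simplex on $P$. We leave the empty set unmatched and construct a
matching that preserves $\Lambda$, and hence least common multiples. The
construction uses only that $P$ is good (Proposition~\ref{p:good}). Fix
a total order on $P$.

\medskip
\noindent{\bf Step 1.} We partition the cells by their bounding boxes.

The bounding box of $\sigma$ grows with $\sigma$. By the Cluster Lemma,
it suffices to treat the cells with a given bounding box $B$.

\medskip
\noindent{\bf Step 2.} If $B$ is not a cube, we match all cells.

Choose $e$ such that the side of $B$ in direction $e$ is $[l,l']$ with
$l'\ge l+2$. Let $v$ and $w$ be the first elements of $\sigma$ with
$z_e=l$ and $z_e=l'$. As $\sigma$ grows, $v$ and $w$ can only move
earlier, so we may fix $(v,w)$ by the Cluster Lemma. The connected set
$P_{\le\Lambda(\{v,w\})}$ contains a point $u$ with $z_e(u)=l+1$. Adding
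or deleting $u$ preserves $v$, $w$ and the label, so we toggle $u$.

\medskip
\noindent{\bf Step 3.} If $B$ is a cube not contained in $P$, we match
all cells.

Let $e_1,\dots,e_d$ be the directions of $B$. Set $C_0=P\cap B$, and let
$C_i$ be the set of ends of the $e_i$-edges contained in $C_{i-1}$. Each
$C_i$ is good by Lemma~\ref{l:carrier}. By induction, $C_i$ is the union
of the faces of $B$ that have directions $e_1,\dots,e_i$ and lie in $P$.
In particular $C_d=\varnothing$.

Given $\sigma$, let $i$ be least with $\sigma\not\subseteq C_i$, so that
$i\ge 1$ and $\sigma\subseteq C_{i-1}$. Let $v$ be the first element of
$\sigma\ssm C_i$, and let $w$ be the first element of $\sigma$ with
$z_{e_i}(w)\ne z_{e_i}(v)$. As $\sigma$ grows, the triple $(i,v,w)$ can
only decrease lexicographically, so we may fix it.

The set $(C_{i-1})_{\le\Lambda(\{v,w\})}$ is connected and contains $v$
and $w$, so it contains an $e_i$-edge. Let $u$ be the end of this edge
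with $z_{e_i}(u)=z_{e_i}(v)$. Then $u\in C_i$. Hence $u\ne v,w$, and
adding or deleting $u$ preserves both $(i,v,w)$ and the label. We toggle
$u$.

\medskip
\noindent{\bf Step 4.} If $B$ is a cube contained in $P$, we leave one
critical cell.

Here $B=P\cap B$ is $\Lambda$-connected, and Proposition~\ref{p:cube}
gives a matching with a single critical cell, of dimension $\dim B$.

\medskip
\noindent{\bf Conclusion.} The union of these matchings proves (1). By
Theorem~\ref{t:BW} and Proposition~\ref{p:good}, it gives a free
resolution of $J$ with the same ranks as $\KK$. Since $\KK$ is minimal,
(2) follows.
\end{proof}

An ideal of projective dimension one in $S$ is of linear type, meaning
that $\Sym_r(I)\to I^r$ is an isomorphism for all $r$, if and only if it
satisfies $G_s$ for all $s$; see \cite{Av,Hu}. Counting the basis of
$\KK$ gives the following statement. By Lemma~\ref{l:sqfree} it includes
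the ideals treated in~\cite{Morse}.

\begin{corollary}[{\bf Ideals of linear type}]
Let $I$ be a monomial ideal of projective dimension one and of linear
type, with $q$ minimal generators. Then every power $I^r$ has a minimal
Morse resolution. It has $\binom{q-1}{i}\binom{q+r-i-1}{r-i}$ cells of
dimension $i$ for $0\le i\le r$, and none of higher dimension.
\end{corollary}

\begin{example}\label{e:cube}
Let $I$ be as in Example~\ref{e:running}, and let $r=3$. There is one
$3$-dimensional cube in $P$. Its vertices are the products of one factor
from each of $\{m_1,m_2\}$, $\{m_2,m_3\}$ and $\{m_3,m_4\}$, and their
least common multiple is $(xyuv)^5$. The cube splits along the middle
edge of the path, and \eqref{e:diamond} gives, for one choice of $x_0$
and $y_0$, the critical cell
$$\{m_1m_3^2,\ m_2m_3^2,\ m_1m_2m_3,\ m_1m_2m_4\}.$$
Every critical cell in~\cite{Morse} consists of a vertex of a cube and
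its neighbors in that cube. No such cell has label $(xyuv)^5$ here.
Indeed, two vertices with middle factor $m_3$ are needed to reach
$x^5y^5$, and two with middle factor $m_2$ to reach $u^5v^5$. So the
matching of~\cite{Morse} is not homogeneous for this ideal.
\end{example}

\section{The complexes $K(\cA)$}\label{s:arrays}

To prove Theorem~\ref{t:intro}(2), we need an obstructed complex that is
described by inequalities between $r$ cyclically arranged quantities,
each of which constrains only the next. The cyclic arrangement is what
will guarantee $G_r$. This section constructs such a complex and involves
no ideals. Fix $r\ge3$.

\begin{definition}\label{d:array}
An {\bf array} $\cA$ consists of unknowns $z_{j,t}\in[0,H]$, with rows
$j\in[1,M]$ and columns $t\in\ZZ/r$, and finitely many conditions of the
following kinds.
\begin{itemize}
\item A {\bf link} is a condition $z_{j,t+1}\ge\phi(z_{j,t})$, where
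$\phi\colon[0,H]\to[0,H]$ is nondecreasing and $\phi(0)=0$.
\item A {\bf wire} of length $l\in[3,H+2]$ is a condition
$z_{j+l,t}\ge\min(z_{j,t},\,l-2)$. The unknowns of column $t$ strictly
between its ends must occur in no condition, and must not lie between
the ends of another wire.
\item A {\bf switch} is a condition ``$z_{j,t}<\theta$ and
$z_{j+1,t}\ge\theta'$'', where $\theta,\theta'\in[1,H]$.
\end{itemize}
The simplicial complex $K(\cA)$ consists of the sets of switches that
can be satisfied simultaneously with all links and wires.
\end{definition}

\begin{theorem}\label{t:array}
There is an array $\cA$ without wires such that $K(\cA)$ is obstructed.
\end{theorem}

We first find an obstructed complex of a special form, then realize it
by an array, and finally remove the wires.

Homology is taken over an arbitrary field $\kk$ and is computed as
follows. Let $K$ be a complex on a vertex set $X\sqcup X'$. The
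{\bf fiber} over $F\subseteq X$ is
$K_F=\{G\subseteq X'\mid F\cup G\in K\}$. Filtering the augmented chain
complex by $|F|$ gives a spectral sequence converging to $\rH(K)$, with
\begin{equation}\label{e:fibers}
E^1=\bigoplus_{F\subseteq X}\rH(K_F).
\end{equation}
Here $\rH_i(K_F)$ lies in total degree $i+|F|$, and $d^1$ is the
alternating sum of the maps induced by the inclusions
$K_F\subseteq K_{F\ssm\{x\}}$. If the homology of all fibers is
concentrated in one and the same degree, then $\rH(K)$ is the homology
of $(E^1,d^1)$. The same holds for pairs of complexes.

\subsection{Quadrant complexes}

Take a finite list of vertices, each carrying two points
$c(v),w(v)\in\ZZ^2$. Join $v$ to a later vertex $v'$ when
$w(v)\le c(v')$ coordinatewise. We call the clique complex of this graph
a {\bf quadrant complex}.

\begin{lemma}\label{l:quadrant}
There is an obstructed quadrant complex.
\end{lemma}

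\begin{proof}
For a prime $p$, we construct a quadrant complex $\Delta_p$ such that
$\rH_i(\Delta_p;\kk)\ne0$ exactly when $i\in\{2,3\}$ and
$\operatorname{char}\kk=p$. Put $q=p+1$ and
$$\xi_i=(i,q-i),\qquad \eta_i=(i,q-i+1),\qquad
\bot=(-1,-1),\qquad\top=(q+1,q+1),$$
so that $\eta_i=\max(\xi_{i-1},\xi_i)$. For $i\in[1,q]$, let $\pi_i$ be
the partition of $[0,q]$ into $\{0,i\}$ and its complement. Choose
pairwise incomparable points $\gamma_j\ge\top$ and $\gamma_B\ge\top$,
one for each $j\in[0,q]$ and one for each block $B$ of each $\pi_i$. The
vertices are listed in the order of the table, with the $b_i$ ordered by
index.
$$\begin{array}{l|c|c}
\text{vertex}&c&w\\\hline
b_0&\bot&\xi_0\\
b_i\quad(1\le i\le q)&\xi_{i-1}&\xi_i\\
b'&\xi_0&\bot\\
b''&\xi_q&\bot\\
a&\top&\top\\\hline
k&\bot&\bot\\
k_i\quad(0\le i\le q)&\xi_i&\xi_i\\
h_B\quad(B\in\pi_i,\ 1\le i\le q)&\eta_i&\gamma_B\\
g_{B,j}\quad(j\in B)&\gamma_B&\gamma_j\\
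v_j\quad(0\le j\le q)&\gamma_j&\gamma_j
\end{array}$$

Let $X$ and $X'$ be the upper and lower parts of the table. The complex
induced on $X$ is the cone with apex $a$ over the cycle
$b_0,\dots,b_q,b'',b'$. For $\zeta\in\ZZ^2$, let $R(\zeta)$ be the
complex induced on $\{v\in X'\mid c(v)\ge\zeta\}$. The fiber over a face
$F\subseteq X$ is $R(\max_{v\in F}w(v))$, or $R(\bot)$ if
$F=\varnothing$. The following fibers occur.
\begin{itemize}
\item $R(\bot)$ and $R(\xi_i)$ are cones, with apexes $k$ and $k_i$.
\item $R(\top)$ is the fiber over the faces containing $a$. It is a
disjoint union of stars with centers $v_0,\dots,v_q$ and leaves
$g_{B,j}$.
\item $R(\eta_i)$ is the fiber over $\{b_{i-1},b_i\}$. It is obtained
from $R(\top)$ by adding the two vertices $h_B$ with $B\in\pi_i$, each
joined to the $g_{B,j}$. It is a forest with two components, which
divide the $v_j$ according to $\pi_i$.
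\end{itemize}

Only $\rH_0$ occurs in \eqref{e:fibers}. The faces not containing $a$
give the subcomplex $\bigoplus_i\rH_0(R(\eta_i))$ of $E^1$, in degree
$2$. The quotient is a shift of the augmented chain complex of the cycle
with coefficients in $\rH_0(R(\top))$, so its homology is
$\rH_0(R(\top))$, in degree $3$. Thus $\rH_3(\Delta_p)$ and
$\rH_2(\Delta_p)$ are the kernel and cokernel of the connecting map
$$\rH_0(R(\top))\longrightarrow\bigoplus_{i=1}^q\rH_0(R(\eta_i)),$$
and there is no other homology. The components of this map are induced
by inclusion, up to sign. In the basis $v_j-v_0$, and with suitable
signs on the target, its $q\times q$ matrix has $0$ on the diagonal and
$1$ elsewhere. The determinant is $\pm(q-1)=\pm p$, as required.

Disjoint unions and joins of quadrant complexes are quadrant complexes:
concatenate the two lists, and translate all points of the second by
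$(-C,-C)$ or by $(C,C)$, with $C$ large. The disjoint union of $\Delta_2$
and the suspension of $\Delta_3$ is therefore a quadrant complex. It is
obstructed, with $i_2=2$ and $i_3=4$.
\end{proof}

\begin{lemma}\label{l:program}
Every quadrant complex is $K(\cA)$ for some array $\cA$.
\end{lemma}

\begin{proof}
After a translation, all coordinates of all $c(v)$ and $w(v)$ lie in
$[1,L-1]$ for some $L$. Put $H=L+1$, and call the rows
$1,\ 1+(L+3),\ 1+2(L+3),\dots$ \emph{stages}. Each stage will contain at
most one link. Between consecutive stages, each column will carry either
a wire of length $L+3$, or nothing, or a switch followed by a wire of
length $L+2$.

Given a set $F$ of switches, there is a least assignment satisfying the
links, the wires, and the lower bounds of the switches in $F$. It is
computed row by row, and $F\in K(\cA)$ if and only if it satisfies the
upper bounds of the switches in $F$. All its values will be at most $L$,
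so the wires pass them on unchanged. We may thus regard the columns as
$r$ registers $z_t$, initially $0$, and perform one of the following
instructions at each stage.
\begin{itemize}
\item Replace $z_{t+1}$ by $\max(z_{t+1},\phi(z_t))$, using a link.
\item Reset $z_t$ to $0$, by omitting the wire.
\item Apply a switch to $z_t$. If it is in $F$, this requires
$z_t<\theta$ and sets $z_t=\theta'$. Otherwise it sets $z_t=0$.
\end{itemize}

We process the vertices in order, with one switch for each. Suppose that
before $v$ the columns $t,t+1$ hold $(\rho_1,\rho_2)$, the maximum of
$(0,0)$ and the $w(v')$ for the earlier $v'\in F$, and that the other
columns hold $0$. Write $c(v)=(c_1,c_2)$ and $w(v)=(w_1,w_2)$. The
columns $t,t+1,t+2$ are distinct, as $r\ge3$. Perform these six
instructions.
\begin{enumerate}
\item Link $t+1$ to $t+2$ by the identity, which copies $\rho_2$.
\item Link $t$ to $t+1$ by the function that is $L$ above $c_1$ and $0$
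otherwise.
\item Apply the switch of $v$ to column $t+1$, with $\theta=c_2+1$ and
$\theta'=w_1$.
\item Link $t+1$ to $t+2$ by the function that is $w_2$ on all positive
values.
\item Link $t$ to $t+1$ by the identity.
\item Reset column $t$.
\end{enumerate}
The requirement in (3) holds exactly when $(\rho_1,\rho_2)\le c(v)$,
that is, when $v$ is joined to all earlier elements of $F$. At the end,
the columns $t+1,t+2$ hold $\max((\rho_1,\rho_2),w(v))$ if $v\in F$, and
$(\rho_1,\rho_2)$ if not. The other columns hold $0$, so we can continue
with $t+1$ in place of $t$. Hence $F\in K(\cA)$ if and only if $F$ is a
clique.
\end{proof}

\subsection{Removing the wires}

For wires of length $3$, the next lemma is in essence P.~Csorba's
observation~\cite{Cs} that subdividing an edge of a graph three times
suspends its independence complex. The proof for longer wires was
suggested by the periodicity of the Serre functor for quivers of
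type~$A$.

\begin{lemma}\label{l:wire}
If $\cA$ has a wire of length $l$, then there is an array $\cA'$ with
one wire fewer such that $\rH_{i+l-2}(K(\cA'))\cong\rH_i(K(\cA))$ for
all $i$, over every field.
\end{lemma}

\begin{proof}
Let the wire run from $z_{j,t}$ to $z_{j+l,t}$, and put $d=l-1$. Let
$\cA^0$ be $\cA$ with this wire deleted. Form $\cA'$ by adding to
$\cA^0$ the switches
$$(i,h)\colon\quad z_{j+i-1,t}<h\ \text{ and }\ z_{j+i,t}\ge h,
\qquad i\in[1,d+1],\quad h\in[1,d-1].$$
We write a set of new switches as a tuple $(G_1,\dots,G_{d+1})$ of
subsets of $[1,d-1]$, and we use the conventions $\min\varnothing=d$ and
$\max\varnothing=0$. For $a,b\in[0,d-1]$, let $\Gamma(a,b)$ be the
complex of tuples with
$$a<\min G_1,\qquad \max G_i<\min G_{i+1}\quad(1\le i\le d),\qquad
\max G_{d+1}\le b.$$

Let $F\in K(\cA^0)$. The assignments satisfying $F$ and the links and
wires of $\cA^0$ are closed under coordinatewise minimum and maximum, so
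there is a least one and a greatest one. Using the least in the rows up
to $j$ and the greatest in the later rows gives another, since a wire
only bounds a later unknown from below by an earlier one. Let $a$ and
$b$ be the values of $\min(z_{j,t},d-1)$ and $\min(z_{j+l,t},d-1)$ in
this assignment. Then $F\in K(\cA)$ if and only if $a\le b$, and the
fiber of $K(\cA')$ over $F$ is $\Gamma(a,b)$. The following claim shows
that the complex \eqref{e:fibers} for $K(\cA')$ is the augmented chain
complex of $K(\cA)$, shifted by $d-1$, which proves the lemma.

\begin{claim}
If $a>b$, then $\Gamma(a,b)$ is acyclic. If $a\le b$, then its reduced
homology is $\kk$, in degree $d-2$, and its inclusion in
$\Gamma(0,d-1)$ induces an isomorphism.
\end{claim}

\noindent{\it Proof of Claim.} Fix $b$, and formally put
$\min G_{d+2}=b+1$. For $i\in[1,d+2]$ and $0\le a<c\le d$, let
$C_i(a,c)$ be the relative chain complex spanned by the tuples
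$(G_i,\dots,G_{d+1})$ with
$$a<\min G_i\le c\qquad\text{and}\qquad
\max G_{i'}<\min G_{i'+1}\quad(i\le i'\le d+1),$$
graded by total cardinality. Thus $C_{d+2}(a,c)$ is $\kk$, in degree
$0$, if $a\le b<c$, and it is zero otherwise. For $i\le d+1$, we compute
the homology of $C_i(a,c)$ from its fibers over
$(G_{i+1},\dots,G_{d+1})$. Write $\nu=\min G_{i+1}$.

If $c<d$, the fiber is the simplex on $[a+1,\nu-1]$ relative to the
simplex on $[c+1,\nu-1]$. It has homology only when the first interval
is nonempty and the second is empty, that is, when $a+1<\nu\le c+1$. The
homology is then spanned by the vertex $a+1$. So $C_i(a,c)$ has the
homology of $C_{i+1}(a+1,c+1)$, raised by one degree.

If $c=d$, the fiber is the simplex on $[a+1,\nu-1]$. It has homology
only when $\nu\le a+1$, and the homology is then spanned by the empty
face. So $C_i(a,d)$ has the homology of $C_{i+1}(0,a+1)$.

In both cases the pair $\{a,c\}$ is replaced by $\{a+1,c+1\}$ modulo
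$d+1$. After $d+1$ steps it returns to its starting position, and the
second case has occurred exactly twice. Therefore $C_1(a,c)$ has
homology $\kk$, in cardinality $d-1$, if $a\le b<c$, and it is exact
otherwise.

Now $C_1(a,d)$ is the augmented chain complex of $\Gamma(a,b)$, which
gives the stated homology. For $0<a\le b$, the chain complex of the pair
$(\Gamma(0,b),\Gamma(a,b))$ is $C_1(0,a)$, which is exact. So
$\Gamma(a,b)\subseteq\Gamma(0,b)$ induces an isomorphism. The symmetry
$(i,h)\mapsto(d+2-i,d-h)$ carries $\Gamma(a,b)$ to
$\Gamma(d-1-b,d-1-a)$, so $\Gamma(0,b)\subseteq\Gamma(0,d-1)$ induces an
isomorphism as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:array}]
Lemmas~\ref{l:quadrant} and~\ref{l:program} give an array whose complex
is obstructed. Remove its wires one at a time by Lemma~\ref{l:wire}.
Each step only shifts the homology, so the complex remains obstructed.
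\end{proof}

\section{Optimality of the condition $G_{r+1}$}\label{s:optimal}

We begin with ideals on which no condition is imposed. The
{\bf restriction} $J^{\le m}$ of a monomial ideal $J$ is the ideal
generated by the monomials of $J$ that divide $m$.

\begin{proposition}[{\bf Every monomial ideal occurs}]\label{p:universal}
Let $J\subseteq S$ be a nonzero monomial ideal, where $n\ge2$, and let
$\ell$ be the least common multiple of its minimal generators. There is
a monomial ideal $I\subseteq S$ of projective dimension one such that,
for each $s\ge2$, we have $(I^s)^{\le g\ell}=gJ$ for some monomial $g$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_q$ be the minimal generators of $J$. Choose $C$ larger
than every exponent of $\ell$, and put $u=(x_1\cdots x_{n-1})^C$ and
$v=x_n^C$. Let $I$ be generated by
$$m_i=f_i\,u^iv^{4q-i},\qquad i\in\{0\}\cup[2q+1,4q],$$
where $f_{2q+j}=g_j$ for $j\in[1,q]$, and $f_i=1$ for all other $i$. As
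$i$ increases, the exponents of $x_1,\dots,x_{n-1}$ strictly increase
and the exponent of $x_n$ strictly decreases. So the path through the
$m_i$ is a minimal tree, and $I$ has projective dimension one.

Put $c=6q+1$ and $g=u^cv^{4qs-c}$. Suppose that a product of $s$ of the
$m_i$ divides $g\ell$. Comparing the exponents of $x_1$ and $x_n$ shows
that its indices have sum $c$. One nonzero index is too small for this,
and three are too large. So the nonzero indices are $2q+j$ and $4q+1-j$
for some $j\in[1,q]$, and the product is $gg_j$. Conversely, each $gg_j$
is such a product and divides $g\ell$.
\end{proof}

If a CW complex supports a minimal resolution of $I^s$, then its cells
with labels dividing $m$ support one of $(I^s)^{\le m}$; see
\cite[Lemma~4.4]{HHZ}. So if $J$ has no minimal resolution supported on
a CW complex, as in Velasco's example~\cite{Ve}, then the same holds for
$I^s$ for all $s\ge2$.

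\begin{theorem}[{\bf $G_r$ does not suffice}]\label{t:optimal}
For every $r\ge2$ there is a monomial ideal $I$ of projective dimension
one that satisfies $G_r$ and such that, over any field, $I^s$ has a
minimal Morse resolution if and only if $s<r$. If $r\ge3$, all exponents
in the generators of $I$ can be taken to be at most $2$.
\end{theorem}

\begin{proof}
Once $G_r$ is known, the powers with $s<r$ are covered by
Theorem~\ref{t:main}. By Lemma~\ref{l:obstructed}, it then suffices to
find an obstructed complex $K^m(I^s)$ for each $s\ge r$. Assume first
that $r\ge3$, and let $\cA$ be the array of Theorem~\ref{t:array}.

\medskip
\noindent{\bf Step 1.} We encode $\cA$ by rules on $r$ ordered sets.

Order $\cH=\{0\}\cup([1,M]\times[0,H])$ lexicographically, with $0$
least. A \emph{state} is a tuple $\bh=(h_t)_{t\in\ZZ/r}$ of elements of
$\cH$. A \emph{rule} is a triple $\rho=(t,\lambda,\lambda')$, where
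$t\in\ZZ/r$ and $\lambda,\lambda'$ are nonzero elements of $\cH$. We
also allow $\lambda'=(M+1,0)$, which exceeds all of $\cH$. The state
$\bh$ \emph{breaks} $\rho$ if
$$h_t\ge\lambda\quad\text{and}\quad h_{t+1}<\lambda'.$$
We use the following \emph{compulsory} rules:
\begin{itemize}
\item $(t,(j,0),(j,0))$, for all $t$ and $j$;
\item $(t+j,(j,h),(j,\phi(h)))$, for each link
$z_{j,t+1}\ge\phi(z_{j,t})$ and each $h\in[0,H]$.
\end{itemize}
We also use the following set $O$ of \emph{optional} rules:
\begin{itemize}
\item $(t+j,(j,\theta),(j+1,\theta'))$, for each switch
``$z_{j,t}<\theta$ and $z_{j+1,t}\ge\theta'$'';
\item $\omega_j=(0,(j,0),(j+1,0))$, for $j\in[1,M]$.
\end{itemize}
Call a state \emph{legal} if it breaks no compulsory rule. Let $K$ be
the complex of subsets of $O$ that are left unbroken by some nonzero
legal state.

\medskip
\noindent{\bf Step 2.} We show that $K$ is obstructed.

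By the first family of rules, all entries of a nonzero legal state have
the same first coordinate $j$. Writing $h_{t+j}=(j,z_{j,t})$, we see
that such a state amounts to a row $j$ together with values for its
unknowns that satisfy its links. It breaks the rule of a switch exactly
when it violates a bound that the switch places on row $j$. It breaks
$\omega_i$ exactly when $i=j$.

For a set $F$ of switches, let $Z(F)$ be the set of rows in which the
links and the bounds imposed by $F$ can be satisfied. Since $\cA$ has no
wires, $F\in K(\cA)$ if and only if $Z(F)=[1,M]$. The fiber of $K$ over
$F$ consists of the subsets of $\{\omega_1,\dots,\omega_M\}$ that omit
some $\omega_j$ with $j\in Z(F)$. This is the boundary of the simplex if
$Z(F)=[1,M]$, and otherwise it is a cone or has no faces. By
\eqref{e:fibers}, $\rH_{i+M-1}(K)\cong\rH_i(K(\cA))$ for all $i$.

\medskip
\noindent{\bf Step 3.} We define $I$.

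Let $T$ be the tree with a center $o$ and $r$ legs, indexed by $\ZZ/r$.
Leg $t$ is a path on the vertices $(t,h)$ with $h\in\cH$, where $h$
decreases away from the center. Its tip is thus $(t,0)$. We label $T$ by
monomials in the following variables.
\begin{itemize}
\item For each rule $\rho=(t,\lambda,\lambda')$, the variable $x_\rho$
has exponent $0$ at $(t,h)$ for $h<\lambda$, exponent $2$ at $(t+1,h)$
for $h<\lambda'$, and exponent $1$ elsewhere.
\item For each $t$, the variable $y_t$ has exponent $0$ on leg $t$ and
$1$ elsewhere.
\item The variable $y'$ has exponent $0$ at the center and $1$
elsewhere.
\item The variable $y''$ has exponent $1$ at the tips and $0$ elsewhere.
\end{itemize}
For each variable, the vertices where its exponent is at most a given
number form a subtree. So $T$ is admissible. The ideal $I$ generated by
its labels has projective dimension at most one, and Step~5 will show
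that it is not principal.

\medskip
\noindent{\bf Step 4.} We show that $I$ satisfies $G_r$.

Let $0<|W|<r$, and set the variables outside $W$ equal to $1$. Direct
the edges of $T$ away from the center. Each $x_\rho$ and each $y_t$
drops along exactly one edge, while $y'$ and $y''$ never drop. If no
variable of $W$ drops along an edge, then the label of its outer end is
a multiple of the label of its inner end. So the ideal is generated by
$m_o$ and at most one more label for each $x_\rho$ or $y_t$ in $W$. This
gives $\mu_W(I)\le|W|$ if $W$ contains $y'$ or $y''$.

Suppose that it contains neither. As $0<|W|<r$, there is a leg $t$ such
that some variable of $W$ drops on leg $t$ and none drops on leg $t-1$.
Apart from $y'$ and $y''$, a variable that rises between the center and
the tip of leg $t$ must drop on leg $t-1$. Hence the label of this tip
properly divides $m_o$. So $m_o$ is not a minimal generator, and again
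$\mu_W(I)\le|W|$.

\medskip
\noindent{\bf Step 5.} We find an obstructed complex for $I^s$, where
$s\ge r$.

For a state $\bh$, put
$$g_\bh=m_o^{s-r}\prod_tm_{(t,h_t)},\qquad\text{and let}\qquad
m=g_{\mathbf 0}\prod_{\rho\in O}x_\rho.$$
In $m$, each $y_t$ has exponent $s-1$, and $y'$ has exponent $r$. So a
product of $s$ labels that divides $m$ has at least one factor from each
leg, and at most $r$ factors away from the center. It is therefore some
$g_\bh$.

For $\rho=(t,\lambda,\lambda')$, the exponent of $x_\rho$ in
$g_\bh/g_{\mathbf 0}$ is
$$\chi(h_t\ge\lambda)-\chi(h_{t+1}\ge\lambda'),$$
where $\chi$ is $1$ on a true statement and $0$ on a false one. This is
$1$ if $\bh$ breaks $\rho$, and at most $0$ otherwise. The exponent of
$y''$ in $g_\bh$ is at most $r$, with equality only for
$\bh=\mathbf 0$. Hence $g_\bh$ divides $m$ exactly when $\bh$ is legal.

It follows that $K^m(I^s)$ is the union, over the legal states, of the
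simplices on the variables dividing $m/g_\bh$. The zero state gives the
simplex on $O$. Every other simplex contains $y''$, so their union is a
cone, and this cone meets the simplex on $O$ in $K$. The Mayer--Vietoris
sequence gives $\rH_{i+1}(K^m(I^s))\cong\rH_i(K)$ for all $i$. By
Step~2, $K^m(I^s)$ is obstructed.

\medskip
\noindent{\bf Conclusion.} This proves the theorem for $r\ge3$. For
$r=2$, take an ideal $J$ with an obstructed complex $K^m(J)$, such as a
power from Step~5. Since $m$ is the degree of a nonzero Betti number
over some field, it divides $\ell$ in the notation of
Proposition~\ref{p:universal}. For the ideal $I$ of that proposition and
any $s\ge2$, we then have $K^{gm}(I^s)=K^{gm}(gJ)=K^m(J)$. The condition
$G_2$ holds automatically.
\end{proof}

\begin{remark}
Theorem~\ref{t:optimal} shows that $r+1$ is the least $s\ge2$ for which
$G_s$ guarantees a minimal Morse resolution of $I^r$. It does not say
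that $G_{r+1}$ is necessary for an individual ideal. For example,
$(x,y)^2$ fails $G_3$, yet its powers have projective dimension one and
so are covered by the case $r=1$ of Theorem~\ref{t:main}. Also, our
example for $r=2$ has large exponents. We do not know whether $I^2$
always has a minimal Morse resolution when $I$ has projective dimension
one and all its exponents are at most $2$.
\end{remark}

\end{document}
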